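# Sharp recovery thresholds and posterior limits for general spherical kernel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the latent geometry of a soft spherical random graph can be recovered from the graph. The $n$ latent positions are independent and uniform on a sphere in $\mathbb R^d$, and each edge appears with a probability given by a kernel $K$ of the inner product. We assume that $1\ll d\ll n$ and that the standardized kernel has squared $L^2$ norm $O(d/n)$. For every measurable kernel on this scale, at every edge density, the relative entropy to the matched Erdős–Rényi law is
$$\frac{nd}2\max_{0\le q<1}\{\xi(q)+q+\log(1-q)\}+o(nd),$$
where $\xi$ is an explicit entropy of the Gaussian-smoothed kernel. When the maximizer $q_*$ is unique, the posterior law of a normalized inner product is asymptotically Gaussian with variance $1-q_*^2$, up to a sign ambiguity for asymptotically even kernels. This gives the sharp recovery threshold and the exact Bayes risk. For the quadratic kernel of amplitude $\beta$, recovery begins with a jump at $d\approx0.80\,(n\beta^2)^{1/3}$, far below the detection threshold.

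## 1. Introduction

### 1.1 Hidden geometry as an estimation problem

A latent space model explains a network by placing its vertices at unobserved positions [13]. In the spherical version, $x_1,\dots,x_n$ are independent and uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$. Given these points, each pair $ij$ is joined independently with probability $K(\langle x_i,x_j\rangle/d)$. Let $\mathsf P_n$ be the law of the adjacency matrix $A$, let $p$ be its edge density, and let $\mathsf Q_n=G(n,p)$.

Much recent work asks when $\mathsf P_n$ can be distinguished from $\mathsf Q_n$. For the quadratic kernel $K=(1+\beta Z_{2,d})/2$, where $Z_{k,d}$ is the normalized zonal harmonic of degree $k$, Lin and Lu [20] located this boundary at $d\asymp(n\beta^2)^{3/8}$.

A successful test shows that positions exist, but it does not say where they are. By rotational invariance, the quantities to estimate are the normalized inner products
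$$g_{ij}=\langle x_i,x_j\rangle/\sqrt d,$$
which are asymptotically standard normal. We ask for the posterior law of $g_{ij}$ given $A$, for an arbitrary kernel.

### 1.2 The recovery scale

Put $\kappa=(K-p)/\sqrt{p(1-p)}$ and $\|\kappa\|^2=\mathbb E\,\kappa(\langle x_1,x_2\rangle/d)^2$. One edge indicator carries at most $\|\kappa\|^2$ nats about the positions. Describing all positions to constant relative accuracy takes order $nd$ nats. The natural scale for recovery is therefore
$$n\|\kappa\|^2\asymp d .$$
On this scale, $d\ll n$ is equivalent to $\|\kappa\|\to0$, that is, to the kernel being soft.

Suppose each position were known through a Gaussian observation with squared correlation $q$. Each $g_{ij}$ would then be known with correlation $q$. The predicted edge probability would be an Ornstein–Uhlenbeck smoothing of $K$, whose mean divergence from $p$ we write as $(d/n)\xi(q)$. We show that this one function determines the answer.

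### 1.3 Results and interpretation

Theorem 3.1 gives the relative entropy:
$$\frac{\mathrm{KL}(\mathsf P_n\|\mathsf Q_n)}{nd}\longrightarrow\frac12\max_{0\le q<1}\{\xi(q)+q+\log(1-q)\}.\tag{1.1}$$
Theorem 3.2 identifies the maximizer $q_*$. For each pair, the whole graph is asymptotically as informative as one Gaussian observation having correlation $q_*$ with $g_{ij}$. In particular, the minimum mean squared error tends to $1-q_*^2$. If the kernel is asymptotically even, the statement concerns $|g_{ij}|$.

No smoothness, monotonicity or bound on the harmonic degree is assumed. The dimension may grow at any rate below $n$. Table 1.1 lists some consequences.

**Table 1.1.** Sharp recovery thresholds. Recovery is possible below the stated dimension.

| Kernel | Critical dimension |
|---|---|
| Fixed, with $K'(0)\ne0$ | $d=\lvert K'(0)\rvert\sqrt{n/(p(1-p))}$ |
| Fixed, with $K(t)-K(0)\sim c_\pm\lvert t\rvert^s$ | $d=C_K\,n^{1/(1+s)}$, with $C_K$ explicit |
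| Quadratic layer | $d\approx0.80\,(n\beta^2)^{1/3}$, with a jump |
| Sparse, with $K(t)\approx p\,f(\sqrt d\,t)$ | $d=C_f\,np$, with $C_f$ explicit |

### 1.4 Overview of the proofs

**Reduction.** Harmonics of very high degree cannot be predicted from $O(d)$ nats per vertex. This lets us replace the graph, one pair at a time, by Poisson observations with a smooth intensity.

**Symmetry of the posterior.** The main difficulty is that the natural order parameter is an operator on $L^2$ of the sphere. Its relevant rank grows with $d$ and can exceed $n$. The posterior might also favor random directions or random sets of vertices. We exclude this with auxiliary observations, called probes, that are built from the posterior itself. A probe can be summarized with $o(nd)$ nats, while its effect on the log-likelihood concentrates at speed $nd$. It therefore acts like an independent copy of itself, for which rotational invariance gives an explicit calculation.

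**The variational formula.** The order parameter thus reduces to a scalar, and the normalized entropy satisfies a one-dimensional Hamilton–Jacobi equation. Its solution is (1.1).

**The posterior law.** Differentiating a perturbed form of (1.1) bounds the information about every function of $g_{12}$. The bound is attained for the kernel itself. A rigidity property of two coupled spherical samples transfers this equality to all other functions of the appropriate parity.

### 1.5 Relation to previous work

**Detection.** The testing problem goes back to Bubeck, Ding, Eldan and Rácz [5]. Sharp results now cover hard thresholds [9], smooth kernels [25], cusps and flat kernels [14], and several critical windows [20, 24]. Luo [22] found a third detection scale, beyond triangles and four-cycles, for dense polynomial kernels of bounded degree.

The closest antecedent of (1.1) is the paper of Lin and Lu on the pure cubic layer [21]. Using the spherical tensor formula of [15], they showed that strong detection in that model begins at a variational constant $r_{\rm tens}$. Corollary 3.4 shows that the same constant is its recovery threshold.

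**Recovery.** Spectral estimators were studied in fixed dimension in [1], and for high-dimensional hard thresholds in [10, 19, 23]. Mao and Zhang [26] gave a rate-distortion lower bound. For fixed smooth kernels with $K'(0)\neq0$, Mao, Wu and Xu [25] proved that the critical dimension has order $\sqrt n$. They also conjectured an estimation threshold governed by the first eigenvalue of $\kappa$. We obtain the constant and the full risk curve for their fixed kernels. Section 3 gives a counterexample to the general prediction.

**Low-rank inference.** Formulas of the type (1.1) are known for spiked matrices and block models of fixed rank [8, 16, 18]. Growing rank was studied in [2, 29]. Those models are bilinear in the latent vectors, whereas a general kernel involves every harmonic degree.

We use several ideas from that literature and its neighbors: channel comparison [8, 16], pinning [6, 27], adaptive interpolation [3], and the Hamilton–Jacobi viewpoint [28]. The selection bound in Section 6 is that of [30, 33]. Section 8 uses the Sarmanov–Bratoeva theorem [31].

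### 1.6 Organization

Sections 2 and 3 contain the model and the results. Section 4 reduces the graph to a Poisson model, which is solved in Sections 5–7. Section 8 identifies the posterior. Appendix A collects auxiliary estimates.

**Notation.** Limits are taken as $n\to\infty$, and $d$ and $K$ may depend on $n$. The constant $C$ never depends on $n$. We write $\gamma$ for the standard normal law, $H_k$ for its orthonormal Hermite polynomials, and $\chi_k=\int\chi H_k\,d\gamma$. The Ornstein–Uhlenbeck operator is $T_q\chi=\sum_kq^k\chi_kH_k$. Conditional mutual information is $I(\cdot\,;\cdot\mid\cdot)$.

## 2. The model and information notation

Let $\sigma$ be the uniform law on $\mathbb S=\{x\in\mathbb R^d:|x|^2=d\}$, and let $X$ be the matrix with rows $x_i$. Put
$$g(x,y)=\langle x,y\rangle/\sqrt d,\qquad R(x,y)=\langle x,y\rangle/d .$$
For a function $\chi$ on $\mathbb R$, write $\chi(x,y)=\chi(g(x,y))$. We extend this notation bilinearly to measures, so that $\chi(\mu,\nu)=\iint\chi(x,y)\,d\mu\,d\nu$.

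Let $N_k$ be the dimension of the spherical harmonics of degree $k$. The polynomials $P_k(u)=\sqrt{N_k}\,Z_{k,d}(u/\sqrt d)$ are orthonormal for the law of $g_{12}$. The addition formula [7] gives
$$\int P_k(x,y)P_l(x',y)\,\sigma(dy)=\delta_{kl}Z_{k,d}(R(x,x')).\tag{2.1}$$

### 2.1 The kernel profile

Passing to the complement graph if needed, we take $0<p\le1/2$. Expand $\kappa(u/\sqrt d)=\sum_{k\ge1}a_kP_k(u)$. Our standing assumption is
$$d\to\infty,\qquad d/n\to0,\qquad n\|\kappa\|^2=O(d).\tag{2.2}$$
Every sequence satisfying (2.2) has a subsequence along which
$$np/d\to\alpha\in[0,\infty],\qquad \sqrt{n/d}\,a_k\to b_k\quad(k\ge1).\tag{2.3}$$
We assume (2.3) and call $b=\sum_{k\ge1}b_kH_k\in L^2(\gamma)$ the *profile*. It is the weak limit of $b^{(n)}(u)=\sqrt{n/d}\,\kappa(u/\sqrt d)$, by Appendix A.1. Since $K\ge0$, we have $b\ge-\sqrt\alpha$.

For $0<c<\infty$ and $u\ge-\sqrt c$, define
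$$\varphi_c(u)=(c+\sqrt c\,u)\log(1+u/\sqrt c)-\sqrt c\,u .$$
Set $\varphi_c(u)=c$ for $u<-\sqrt c$, and put $\varphi_0=0$ and $\varphi_\infty(u)=u^2/2$. The function $(c,u)\mapsto\varphi_c(u)$ is continuous on $[0,\infty]\times\mathbb R$ and satisfies $0\le\varphi_c(u)\le u^2$. Truncation therefore gives the following fact.

**(C)** As $U$ ranges over a family of random variables with uniformly integrable squares, $\mathbb E\varphi_{c'}(U')-\mathbb E\varphi_c(U)\to0$ uniformly when $c'\to c$ and $\|U'-U\|_2\to0$.

Define
$$\xi(q)=\int\varphi_\alpha(T_qb)\,d\gamma,\qquad \Psi(\xi)=\frac12\max_{0\le q<1}\{\xi(q)+q+\log(1-q)\}.\tag{2.4}$$
When $\alpha=\infty$, and in particular for dense graphs, $\xi(q)=\frac12\sum_kb_k^2q^{2k}$.

### 2.2 Regular channels

A *regular channel* is a pair $(\chi,c)$ with $\chi\in C_c^\infty(\mathbb R)$, $0<c<\infty$ and $\min\chi>-\sqrt c$. On each vertex pair $e$ it emits a Poisson process of intensity
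$$\frac dn\{c+\sqrt c\,\chi(g_e)\}.$$
These processes are independent given $X$. Their null intensity is $cd/n$. We put $\xi_{\chi,c}(q)=\int\varphi_c(T_q\chi)\,d\gamma$.

With $f=c+\sqrt c\,\chi$, Gaussian integration by parts gives
$$\xi_{\chi,c}'(q)=q\int\frac{(T_qf')^2}{T_qf}\,d\gamma .$$
The integral is nondecreasing in $q$, by Jensen's inequality for the convex function $(u,v)\mapsto v^2/u$. Hence $\xi_{\chi,c}$ is $C^2$, convex and nondecreasing on $[0,1]$. It is strictly increasing if $\chi\ne0$.

Any pair $(\chi,c)\in L^2(\gamma)\times[0,\infty]$ with $\chi\ge-\sqrt c$ is a limit of regular channels. By (C), the functions $\xi_{\chi,c}$ then converge uniformly.

### 2.3 Information conventions

The *divergence* $\mathsf D$ of a collection of observations is the relative entropy of its law with respect to the product of the null laws.

We use two standard identities [11, 12]. Let $\mathcal F$ be side information, independent of the channel noise given $X$. Suppose $\mathcal N_s$ consists of conditionally independent Poisson processes up to time $s$, with intensities $\frac dn(c+\sqrt c\,U_e)$, where the $U_e$ are bounded functions of $X$. Put $\hat U_e=\mathbb E[U_e\mid\mathcal F,\mathcal N_s]$. Then
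$$\begin{aligned}
\frac{\rm d}{{\rm d}s}\,\mathbb E\,\mathrm{KL}(P_{\mathcal N_s\mid\mathcal F}\|\text{null})&=\frac dn\sum_e\mathbb E\varphi_c(\hat U_e),\\
\frac{\rm d}{{\rm d}s}I(X;\mathcal N_s\mid\mathcal F)&=\frac dn\sum_e\mathbb E\{\varphi_c(U_e)-\varphi_c(\hat U_e)\}.
\end{aligned}\tag{2.5}$$
For $y_i=\sqrt h\,x_i+z_i$ with standard Gaussian noise,
$$\frac{\rm d}{{\rm d}h}I(X;y\mid\mathcal F)=\frac12\sum_i\mathbb E\big|x_i-\mathbb E[x_i\mid\mathcal F,y]\big|^2 .\tag{2.6}$$
By Jensen's inequality, the divergence is convex in $s$ and in $h$.

## 3. Main results

**Theorem 3.1 (Relative entropy).** *Under (2.2) and (2.3),*
$$\frac{\mathrm{KL}(\mathsf P_n\|\mathsf Q_n)}{nd}\longrightarrow\Psi(\xi).$$

**Theorem 3.2 (Posterior law and Bayes risk).** *Assume also that the maximizer $q_*$ in (2.4) is unique.*

*(i) For every $\chi\in L^2(\gamma)$,*
$$\limsup\operatorname{Var}\big(\mathbb E[\chi(g_{12})\mid A]\big)\le\sum_{k\ge1}\chi_k^2q_*^{2k}.$$

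*(ii) If $b$ is not even, this variance converges to the right side for every $\chi$. Moreover, the posterior law of $g_{12}$ converges in distribution, as a random probability measure, to*
$$\mathrm N(q_*G,\,1-q_*^2),\qquad G\sim\gamma .$$
*In particular, $\mathbb E\operatorname{Var}(g_{12}\mid A)\to1-q_*^2$.*

*(iii) If $b$ is even, the variance converges to the right side for every even $\chi$. The posterior law of $|g_{12}|$ converges in distribution to the image of $\mathrm N(q_*G,1-q_*^2)$ under the absolute value.*

The restriction in (iii) is necessary. For an even kernel, the graph law is unchanged when any $x_i$ is replaced by $-x_i$.

Define
$$\Theta=\sup_{0<q<1}\frac{\xi(q)}{-q-\log(1-q)} .$$

**Corollary 3.3 (Sharp threshold).** *If $\Theta<1$, then $\operatorname{Var}(\mathbb E[\chi(g_{12})\mid A])\to0$ for every $\chi\in L^2(\gamma)$. If $\Theta>1$, this variance is bounded away from zero for $\chi(u)=u^2$, and also for $\chi(u)=u$ when $b$ is not even.*

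*Proof.* If $\Theta<1$, the unique maximizer is zero. Suppose $\Theta>1$. The subgraph induced on $\lfloor tn\rfloor$ vertices has the function $t\xi$ in place of $\xi$. The map $t\mapsto\Psi(t\xi)$ is convex, and each maximizer $q$ gives the subgradient $\xi(q)/2$. Since $\xi$ is strictly increasing, by strict Jensen, the maximizer is unique for all but countably many $t$. Choose such a $t\in(1/\Theta,1)$. Its maximizer is positive, and Theorem 3.2 applies to the subgraph. ∎

**Corollary 3.4 (Three kernel families).**

*(a) Pure layers. Let $K=(1+\beta Z_{k,d})/2$ with $k$ fixed and $|\beta|\le1$. Suppose $d\to\infty$ and $n\beta^2/(N_kd)\to r\in(0,\infty)$. Then $\xi(q)=rq^{2k}/2$, and the threshold is*
$$r_k=\inf_{0<q<1}\frac{-2\{q+\log(1-q)\}}{q^{2k}} .$$
*For $r>r_k$, the overlap $q_*$ is the largest root of $rkq^{2k-2}(1-q)=1$. It jumps at the threshold when $k\ge2$.*

*(b) Fixed kernels. Let $K(t)=p_0+\phi(t)+o(|t|^s)$ as $t\to0$, where $0<p_0<1$, $s>0$, and $\phi\neq0$ is positively homogeneous of degree $s$. Suppose $n/d^{1+s}\to r\in(0,\infty)$. Then*
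$$\xi(q)=\frac r{2p_0(1-p_0)}\sum_{k\ge1}\phi_k^2q^{2k}.$$
*If $K'(0)$ exists and is nonzero, then $q_*=(1-1/\lambda)_+$, where $\lambda=\lim nK'(0)^2/\{p_0(1-p_0)d^2\}$.*

*(c) Sparse kernels. Let $K(t)=\min\{1,\rho f(\sqrt d\,t)\}$, where $0\le f\in L^2(\gamma)$ and $\int f\,d\gamma=1$. Suppose $d\to\infty$, $\rho\to0$ and $n\rho/d\to\alpha\in(0,\infty)$. Then*
$$\xi(q)=\alpha\int T_qf\,\log T_qf\,d\gamma .$$

*Proof.* In (a), $a_k=\beta/\sqrt{N_k}$ and the other coefficients vanish. In (b), $|K(t)-p_0|\le C|t|^s$ on $[-1,1]$. Dominated convergence gives $b=\sqrt{r/(p_0(1-p_0))}\,(\phi-\phi_0)$, up to the sign change from complementation. In (c), it gives $p\sim\rho$ and $b=\sqrt\alpha\,(f-1)$. The remaining assertions follow by differentiating (2.4). ∎

For the quadratic layer, numerical evaluation gives $r_2\approx3.95$. Since $N_2\sim d^2/2$, the threshold is $d\approx0.80(n\beta^2)^{1/3}$. At that point, the explained fraction of the variance of $g_{12}^2$ jumps from $0$ to $q_*^4\approx0.42$. Between the orders $(n\beta^2)^{1/3}$ and $(n\beta^2)^{3/8}$, the geometry is detectable but cannot be estimated better than by guessing.

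The first eigenvalue of $\kappa$ is $\lambda_1=a_1/\sqrt d$, so $n\lambda_1^2\to b_1^2$. Letting $q\to0$ shows that $\Theta\ge b_1^2$. Thus $b_1^2>1$ suffices for recovery.

The prediction in [25] is that estimation is impossible when $n\lambda_1^2\to0$, provided the first layer dominates $\operatorname{tr}\kappa^3$. This fails for
$$\kappa(t)=\tfrac12Z_{3,d}(t)+d^{-7/6}t,\qquad p=\tfrac12,\qquad n=Ld^4 .$$
The first layer contributes $d^{-11/2}$ to the cube trace, and the third contributes $O(d^{-6})$. Also $n\lambda_1^2=Ld^{-1/3}\to0$. However, $b=\sqrt{3L/2}\,H_3$. By Theorem 3.2(ii), the limiting error for $g_{12}$ is arbitrarily small when $L$ is large.

## 4. Reduction to regular channels

Sections 5–7 prove the following special case.

**Proposition 4.1 (Poisson formula).** *Assume $d\to\infty$ and $d/n\to0$. Run finitely many regular channels $(\chi^a,c_a)$ up to time one. Then $\mathsf D/(nd)\to\Psi(\sum_a\xi_{\chi^a,c_a})$.*

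Running $(\chi,c)$ up to time $s$ is equivalent to running $(\sqrt s\,\chi,sc)$ up to time one. So the proposition covers arbitrary running times.

To transfer it to graphs, consider *hybrid experiments*. On each pair $e$, such an experiment reports some of the following: the bit $A_e$, possibly erased at random, and the outputs of a fixed finite list of regular channels up to bounded times. The observation on $e$ has mutual information at most $Cd/n$ with $g_e$.

### 4.1 High harmonics

**Lemma 4.2.** *Let $\mathcal F$ be a hybrid experiment with no observation on the pair $12$. For every $\chi\in L^2(\gamma)$, uniformly over such experiments,*
$$\limsup\big\|\mathbb E[b^{(n)}(g_{12})-\chi(g_{12})\mid\mathcal F]\big\|_2\le\|b-\chi\|_{L^2(\gamma)} .$$

*Proof.* Expand $b^{(n)}-\chi=\sum_k\theta_kP_k$. The sum $\sum_k\theta_k^2$ is bounded, and $\theta_k\to b_k-\chi_k$, with $b_0=0$.

Revealing $x_2,\dots,x_n$ can only increase the norm in question. The resulting posterior $\mu$ of $x_1$ depends only on the positions $x_j$ and the observations on $1j$, for $j\ge3$. It is therefore independent of $x_2$. Let $x_1'$ be a fresh sample from $\mu$, and put $R=R(x_1,x_1')$. By (2.1), the squared norm is at most
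$$\sum_k\theta_k^2\,\mathbb EZ_{k,d}(R).$$

We have $I(x_1;x_1')\le Cd$. For independent uniform points, $\mathbb P(|R|\ge r)\le(1-r^2)^{(d-1)/2}$. Data processing applied to this event gives, for the dependent pair,
$$\mathbb P(|R|\ge r)\le \frac{C}{\log\{1/(1-r^2)\}} .$$
Together with (A.1), this yields
$$\limsup\,\sup_{k>k_0}\mathbb E|Z_{k,d}(R)|\le r^{k_0}+\frac{C}{\log\{1/(1-r^2)\}} .$$
Bound $Z_{k,d}$ by one for $k\le k_0$. Then let $k_0\to\infty$ and $r\to1$. ∎

### 4.2 Replacement of the edges

Write $\mathrm{kl}$ for the relative entropy between Bernoulli laws. Put $\alpha_n=np/\{d(1-p)\}$ and $\alpha_n'=n(1-p)/(dp)$. Direct substitution gives
$$\frac nd\,\mathrm{kl}\Big(p+\sqrt{p(1-p)d/n}\;u\,\Big\|\,p\Big)=(1-p)\varphi_{\alpha_n}(u)+p\,\varphi_{\alpha_n'}(-u).$$
Here $\alpha_n\to\alpha$ and $\alpha_n'\to\infty$. If $\alpha<\infty$, then $p\to0$. Lemma 4.2 with $\chi=b$, together with (C), therefore gives
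$$\frac nd\,\mathbb E\,\mathrm{kl}\big(\mathbb P(A_{12}=1\mid\mathcal F)\,\|\,p\big)=\mathbb E\varphi_\alpha\big(\mathbb E[b(g_{12})\mid\mathcal F]\big)+o(1),\tag{4.1}$$
uniformly over the experiments in that lemma.

**Proposition 4.3 (Augmented graph).** *Retain each $A_e$ independently with probability $t\in[0,1]$, and add finitely many regular channels $(\chi^a,c_a)$ run up to times $s_a$. Then*
$$\frac{\mathsf D}{nd}\longrightarrow\Psi\Big(t\xi+\sum_as_a\xi_{\chi^a,c_a}\Big).$$

*Proof.* Choose a regular channel $(\chi,c)$ close to $(b,\alpha)$. One pair at a time, replace the erased bit by this channel run up to time $t$. Let $\mathcal F$ contain the observations on all other pairs. By the chain rule, each replacement changes only the conditional divergence of the observations on the current pair $e$.

These observations carry $O(d/n)$ nats. By Pinsker's inequality, conditioning on any part of them changes the posterior mean of a bounded function by $O(\sqrt{d/n})$ in $L^2$. Hence (2.5) shows that the added channels contribute the same amount before and after the replacement, up to $o(d/n)$. It also shows that the new channel contributes
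$$\frac dn\big\{t\,\mathbb E\varphi_c(\mathbb E[\chi(g_e)\mid\mathcal F])+o(1)\big\}.$$
By (4.1), the erased bit contributes the same expression with $(b,\alpha)$ in place of $(\chi,c)$.

By (C), the difference is at most $(\varepsilon+o(1))d/n$, where $\varepsilon\to0$ as $(\chi,c)\to(b,\alpha)$. Sum over pairs and apply Proposition 4.1. Finally, $\Psi$ is continuous in the uniform norm. ∎

Theorem 3.1 is the case $t=1$ with no added channels.

## 5. Stability of the Poisson posterior

Fix the channels in Proposition 4.1. In Sections 5–7, $\xi$ denotes $\sum_a\xi_{\chi^a,c_a}$.

Let $\mathcal D$ consist of their counts $\mathcal N$ up to time $t$ and the observations $y_i=\sqrt h\,x_i+z_i$, whose null law is standard Gaussian. Put
$$F_n(t,h)=\frac{\mathsf D}{nd},\qquad m_i=\mathbb E[x_i\mid\mathcal D],\qquad q_i=\frac{|m_i|^2}d .$$
The function $F_n$ is smooth. By (2.5) and (2.6),
$$2\partial_hF_n=\mathbb Eq_1,\qquad 2\partial_tF_n=\frac{n-1}n\sum_a\mathbb E\varphi_{c_a}\big(\mathbb E[\chi^a(g_{12})\mid\mathcal D]\big).\tag{5.1}$$

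The functions $F_n$ are uniformly Lipschitz and convex in each variable. Pass to a subsequence that converges locally uniformly to a function $F$. Call a point $(t,h)\in(0,\infty)^2$ *good* if both partial derivatives of $F$ exist there. Almost every point is good. By convexity, both partial derivatives of $F_n$ converge at a good point.

Throughout this section and the next, fix a good point and put $\bar q=2\partial_hF(t,h)$. Call a sequence of random variables $V$ *negligible* if $I(X;V\mid\mathcal D)=o(nd)$. Let $\mu_i^V$ be the law of $x_i$ given $(\mathcal D,V)$, and let $m_i^V$ be its mean.

**Lemma 5.1 (Stability).** *If $V$ is negligible, then*
$$\frac1{nd}\sum_i\mathbb E|m_i^V-m_i|^2\to0,\tag{5.2}$$
$$\frac1n\sum_i\mathbb E\iint\{R(x,x')-q_i\}^2\,d\mu_i^V(x)\,d\mu_i^V(x')\to0,\tag{5.3}$$
$$\binom n2^{-1}\sum_e\sum_a\mathbb E\varphi_{c_a}\big(\mathbb E[\chi^a(g_e)\mid\mathcal D,V]\big)\to2\partial_tF(t,h).\tag{5.4}$$

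*Proof.* Let $y'$ be a fresh Gaussian observation of $X$ with signal-to-noise ratio $\varepsilon$. The chain rule gives
$$I(X;y'\mid\mathcal D,V)\ge I(X;y'\mid\mathcal D)-I(X;V\mid\mathcal D).$$
By (2.6), the left side is at most $\frac\varepsilon2\sum_i\mathbb E(d-|m_i^V|^2)$. The first term on the right is at least $\frac{\varepsilon nd}2\{1-2\partial_hF_n(t,h+\varepsilon)\}$. Orthogonality of martingale increments bounds the left side of (5.2) by
$$2\partial_hF_n(t,h+\varepsilon)-2\partial_hF_n(t,h)+o(1).$$
Let $n\to\infty$ and then $\varepsilon\to0$. Convexity and differentiability at the good point prove (5.2).

The same argument, with fresh Poisson observations and (2.5), gives the upper bound in (5.4). The lower bound follows from Jensen's inequality and (5.1).

For (5.3), let $\Sigma_i$ be the covariance of $\mu_i^V$, and let $v_i$ be a unit leading eigenvector. Form $V'$ by adjoining to $V$ the numbers $\langle v_i,x_i\rangle$, rounded to integers. This adds $O(n\log d)=o(nd)$ nats, so $V'$ is negligible. Moreover,
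$$\mathbb E|m_i^{V'}-m_i^V|^2\ge\mathbb E\|\Sigma_i\|_{\rm op}-1 .$$
Applying (5.2) to $V$ and $V'$ gives $\sum_i\mathbb E\|\Sigma_i\|_{\rm op}=o(nd)$.

Under $\mu_i^V\otimes\mu_i^V$, the overlap $R$ has mean $|m_i^V|^2/d$ and variance
$$d^{-2}\{\operatorname{tr}\Sigma_i^2+2\langle m_i^V,\Sigma_im_i^V\rangle\}\le2\|\Sigma_i\|_{\rm op}/d .$$
This and (5.2) prove (5.3). ∎

## 6. Posterior probes and the scalar overlap

The purpose of this section is the following identity.

**Proposition 6.1.** *At every good point, $2\partial_tF=\xi(2\partial_hF)$.*

Let $V$ be the negligible variable given by Lemma A.2 with $\mathcal F=\mathcal D$. Put $\mathcal D'=(\mathcal D,V)$ and $\mu_i=\mu_i^V$. The joint law of the $\mu_i$ is invariant under rotations and under relabeling of the vertices. Fix any regular channel $(\chi,c)$, and write $\varphi=\varphi_c$.

### 6.1 A selection principle

A *probe* is a list $\Pi=(S,\pi_1,\dots,\pi_n)$, where $S\subset[n]$ and the $\pi_j$ are probability measures on $\mathbb S$. We require $\bar\pi=n^{-1}\sum_j\pi_j$ to satisfy
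$$\int ww^{\mathsf T}d\bar\pi\preceq10I,\qquad \sup_{x,x'\in\mathbb S}\Big|\int\chi(x,w)\chi(x',w)\,(\bar\pi-\sigma)(dw)\Big|\le(d/n)^{1/4}.\tag{6.1}$$
Its *score* is
$$\Gamma(\Pi)=\frac1{n^2}\sum_{i\in S}\sum_{j=1}^n\varphi\big(\chi(\mu_i,\pi_j)\big).$$

We shall use two choices: $\pi_j=\delta_{w_j}$ with independent uniform $w_j$, and $\pi_j=\mu_j$. By (A.2) and Lemma A.1, the first satisfies (6.1) with probability $1-o(1)$. So does the second, by Jensen's and Markov's inequalities, because $\bar\pi=\mathbb E[n^{-1}\sum_j\delta_{x_j}\mid\mathcal D']$. When (6.1) fails, we replace every $\pi_j$ by $\sigma$. This changes expected scores by $o(1)$.

Let $\omega=(X,\mathcal N,z)$ collect the randomness that determines $\mathcal D$.

**Lemma 6.2 (Selection).** *Let $\Pi$ be a probe generated from $\mathcal D'$ and independent randomness, with $I(\Pi;\omega)=o(nd)$. Let $\Pi^\circ$ have the same law as $\Pi$ and be independent of $(\omega,V)$. Then*
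$$\mathbb E\Gamma(\Pi)-\mathbb E\Gamma(\Pi^\circ)\to0 .$$

*Proof.* We express the score through a log-likelihood increment, and then prove that the increment concentrates.

For $i\in S$ and $j\le n$, run a fresh Poisson process of intensity $\frac dn\{c+\sqrt c\,\chi(x_i,\pi_j)\}$ up to time $\delta\le1$. Denote the output by $\mathcal Y$. Let $L_\Pi(X',\mathcal Y)$ be its likelihood ratio at a configuration $X'$, relative to the null intensity $cd/n$. Write $\langle\cdot\rangle$ for integration of $X'$ against the posterior given $\mathcal D$ alone. Define
$$\Delta(\Pi,\omega)=\frac1{nd}\,\mathbb E\big[\log\langle L_\Pi(X',\mathcal Y)\rangle\,\big|\,\Pi,\omega\big].$$
The intensity ratios are bounded above and away from zero, so $|\Delta|\le C$.

*Step 1. The mean increment.* We claim that, for any sequence $\delta=\delta_n\to0$,
$$\mathbb E\Delta(\Pi,\omega)=\delta\{\mathbb E\Gamma(\Pi)+o(1)\}+O\Big(\frac{I(X;V\mid\mathcal D)}{nd}\Big).\tag{6.2}$$

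The law of $\mathcal Y$ given $(\mathcal D',\Pi)$ is a mixture over the posterior given $\mathcal D'$. The density $\langle L_\Pi\rangle$ is the corresponding mixture over the posterior given $\mathcal D$. By data processing, the expected relative entropy between these mixtures is at most $I(X;V\mid\mathcal D)$. Up to the last term of (6.2), identity (2.5) therefore gives
$$\mathbb E\Delta(\Pi,\omega)=\int_0^\delta\mathbb E\,\frac1{n^2}\sum_{i\in S}\sum_j\varphi\big(\chi(\mu_i^s,\pi_j)\big)\,ds .$$
Here $\mu_i^s$ is the posterior after also observing $\mathcal Y$ up to time $s$.

Put $\nu_i=\mu_i^s-\mu_i$ and $\Xi(x,x')=\int\chi(x,w)\chi(x',w)\,\sigma(dw)$. Jensen's inequality and (6.1) give
$$\frac1n\sum_j\chi(\nu_i,\pi_j)^2\le\Xi(\nu_i,\nu_i)+4(d/n)^{1/4}.$$
By the martingale property,
$$\mathbb E\,\Xi(\nu_i,\nu_i)=\mathbb E\,\Xi(\mu_i^s,\mu_i^s)-\mathbb E\,\Xi(\mu_i,\mu_i).$$
Since $\Xi$ is positive semidefinite, this is largest at $s=\delta$.

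By (2.1) and Appendix A.1, $\Xi(x,x')$ converges uniformly to the continuous function $\sum_k\chi_k^2R(x,x')^k$. Both $V$ and $(V,\Pi,\mathcal Y)$ are negligible, because $\mathcal Y$ carries at most $C\delta nd$ nats. Thus (5.3) shows that the last difference, averaged over $i$, tends to zero. As $\varphi$ is Lipschitz on the range of $\chi$, this proves (6.2). The same proof applies to $\Pi^\circ$.

*Step 2. Concentration for a fixed probe.* Put $\mathcal G=nd\,\Delta(\Pi,\cdot)$. As a function of $y$, and hence of $z$, it is $C\sqrt{nd}$-Lipschitz. Adding one point to $\mathcal N$ changes it by at most $C$. Given $X$, the counts are independent Poisson variables with total mean at most $Cnd$. Gaussian and Poisson concentration (Appendix A.1) yield
$$\log\mathbb E\big[e^{\theta(\mathcal G-\mathbb E[\mathcal G\mid X])}\,\big|\,X\big]\le C\theta^2nd,\qquad|\theta|\le1 .\tag{6.3}$$

Next compare two configurations $X,\tilde X$ in $\mathcal B=\{\|X\|_{\rm op}\le3\sqrt n\}$. The total change in the intensities of $\mathcal N$ is at most
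$$C\,\frac dn\sum_e|g_e-\tilde g_e|\le C\sqrt d\,\|XX^{\mathsf T}-\tilde X\tilde X^{\mathsf T}\|_{\rm F}\le C\sqrt{nd}\,\|X-\tilde X\|_{\rm F}.$$
By the first condition in (6.1), the total change in the intensities of $\mathcal Y$ is at most
$$C\sqrt d\sum_i|x_i-\tilde x_i|\le C\sqrt{nd}\,\|X-\tilde X\|_{\rm F}.$$
One extra point of either process changes $\log\langle L_\Pi\rangle$ by at most $C$. Couple the Poisson variables and use the same $z$. This shows that $\mathbb E[\mathcal G\mid X]$ is $C\sqrt{nd}$-Lipschitz on $\mathcal B$.

Extend this function from $\mathcal B$ to $\mathbb S^n$ with the same Lipschitz constant, keeping it bounded by $Cnd$. Let $\tilde{\mathcal G}$ be the extension plus $\mathcal G-\mathbb E[\mathcal G\mid X]$. Concentration on $\mathbb S^n$ and (6.3) give
$$\log\mathbb Ee^{\theta(\tilde{\mathcal G}-\mathbb E\tilde{\mathcal G})}\le C\theta^2nd\quad(|\theta|\le1),\qquad |\tilde{\mathcal G}-\mathcal G|\le Cnd\,\mathbf 1_{\mathcal B^c}.$$
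The constants are uniform over probes.

*Step 3. Removal of the dependence.* Apply the Donsker–Varadhan inequality to the joint law of $(\Pi,\omega)$ and the product of its marginals. With Step 2, it gives
$$|\mathbb E\Delta(\Pi,\omega)-\mathbb E\Delta(\Pi^\circ,\omega)|\le C\sqrt{\frac{I(\Pi;\omega)}{nd}}+C\,\mathbb P(\mathcal B^c)=o(1).$$
Choose $\delta_n\to0$ so slowly that this bound and the last term of (6.2) are $o(\delta_n)$. Dividing (6.2) by $\delta_n$ proves the lemma. ∎

### 6.2 Homogeneity of the vertices

**Lemma 6.3.** *The variable $q_1$ converges to $\bar q$ in probability.*

*Proof.* Use a channel with $\chi\ne0$, so that $\xi_{\chi,c}$ is strictly increasing. Take $S=\{i:q_i>\mathbb Eq_1\}$ and $\pi_j=\delta_{w_j}$, with independent uniform $w_j$. Then $I(\Pi;\omega)\le n\log2=o(nd)$.

By (5.3) and Lemma A.3,
$$\int\varphi(\chi(\mu_1,w))\,\sigma(dw)-\xi_{\chi,c}(\sqrt{q_1})\to0\quad\text{in }L^1 .$$
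Lemma 6.2 therefore states that
$$\operatorname{Cov}\big(\xi_{\chi,c}(\sqrt{q_1}),\,\mathbf 1\{q_1>\mathbb Eq_1\}\big)\to0 .$$
Suppose $\mathbb E|q_1-\mathbb Eq_1|$ stayed bounded away from zero along a subsequence. Then $q_1$ would lie a fixed distance above its mean, and also a fixed distance below it, each with probability bounded away from zero. Strict monotonicity would keep the covariance bounded away from zero, a contradiction. Finally, $\mathbb Eq_1\to\bar q$ by (5.1). ∎

### 6.3 Compression of the posterior

*Proof of Proposition 6.1.* Let $(\chi,c)$ be one of the observed channels. Take the probe $\Pi$ with $S=[n]$ and $\pi_j=\mu_j$. By Lemma A.2,
$$\mathbb E\Gamma(\Pi)=\mathbb E\varphi\big(\mathbb E[\chi(g_{12})\mid\mathcal D']\big)+o(1).\tag{6.4}$$
This probe may carry too much information for Lemma 6.2. We replace it by one with almost the same score.

*Step 1. A sketch of the probe.* Fix $\varepsilon>0$. Choose a polynomial $\sum_{l\le k}\theta_lu^l$ within $\varepsilon$ of $\varphi$ on the range of $\chi$. Put
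$$\Phi(u_1,\dots,u_k)=\sum_{l\le k}\theta_l\prod_{a\le l}\chi(u_a).$$
Given $\Pi$, choose $j$ uniformly and sample $w^1,\dots,w^k$ independently from $\pi_j$. Define
$$\Phi_\Pi(x^1,\dots,x^k)=\mathbb E\big[\Phi(g(x^1,w^1),\dots,g(x^k,w^k))\mid\Pi\big].$$
Then
$$\Big|\Gamma(\Pi)-\frac1n\sum_i\int\Phi_\Pi\,d\mu_i^{\otimes k}\Big|\le\varepsilon .\tag{6.5}$$

Draw $r=\lfloor\sqrt{nd}\rfloor$ independent tuples $(w^1,\dots,w^k)$ in this way. Add Gaussian noise of variance $d/n$ to every coordinate, and call the result $W$. The capacity bound for the Gaussian channel gives
$$I(W;\Pi)\le\frac{rkd}2\log(1+n/d)=o(nd).$$
Let $\hat\Phi_W$ be the empirical version of $\Phi_\Pi$ computed from $W$. The noise changes its mean by $O(\sqrt{d/n})$, uniformly in the arguments. Lemma A.1 therefore gives
$$\mathbb E\|\hat\Phi_W-\Phi_\Pi\|_\infty\le C\sqrt{d/r}+C\sqrt{d/n}\to0 .$$

*Step 2. Resampling.* Draw $\tilde\Pi$ from the conditional law of $\Pi$ given $W$. Then $(\tilde\Pi,W)$ has the same law as $(\Pi,W)$. In particular, $\tilde\Pi$ is a probe, and
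$$\mathbb E\|\Phi_{\tilde\Pi}-\Phi_\Pi\|_\infty\to0 .$$
Data processing gives $I(\tilde\Pi;\omega)\le I(W;\Pi)=o(nd)$. Apply (6.5) to both probes and Lemma 6.2 to $\tilde\Pi$. This yields
$$\limsup|\mathbb E\Gamma(\Pi)-\mathbb E\Gamma(\Pi^\circ)|\le2\varepsilon,$$
where $\Pi^\circ$ is an independent copy of $\Pi$. Since $\varepsilon$ is arbitrary, the difference tends to zero.

*Step 3. The independent probe.* We have $\mathbb E\Gamma(\Pi^\circ)=\mathbb E\varphi(\chi(\mu_1,\mu_1^\circ))+o(1)$, where $\mu_1^\circ$ is an independent copy of $\mu_1$. Its law is rotation invariant. By (5.3) and Lemma 6.3, the overlap under each of the two measures concentrates at $\bar q$. Lemma A.3 gives $\mathbb E\Gamma(\Pi^\circ)\to\xi_{\chi,c}(\bar q)$.

Combine this with (6.4), sum over the observed channels, and use (5.4). ∎

## 7. Completion of the variational formula

*Proof of Proposition 4.1.* We first find the initial condition, and then integrate the equation along two families of paths.

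*Step 1. The initial condition.* We have $F_n(0,h)=h/2-I(x_1;y_1)/d$. The Gaussian capacity bound gives $I(x_1;y_1)\le\frac d2\log(1+h)$.

For the reverse bound, multiply $x_1$ by an independent radial factor to obtain a standard Gaussian vector $\tilde x$. Then $I(\tilde x;y_1)=I(x_1;y_1)$ and $\mathbb E|\tilde x-x_1|^2=O(1)$. A linear function of $y_1$ estimates $\tilde x$ with squared error $d/(1+h)+o(d)$. The Gaussian rate-distortion bound gives $I(x_1;y_1)\ge\frac d2\log(1+h)-o(d)$. Hence
$$F(0,h)=\psi(h):=\frac{h-\log(1+h)}2=\frac12\max_{0\le q<1}\{hq+q+\log(1-q)\}.$$

*Step 2. A path identity.* Put $Q_n=2\partial_hF_n\in[0,1]$ and $e_n=\partial_tF_n-\frac12\xi(Q_n)$. By Proposition 6.1 and bounded convergence, $e_n\to0$ in $L^1_{\rm loc}$.

For a continuous function $r:[0,1]\to[0,1]$ and $h_0\ge0$, set $h(t)=h_0+\int_t^1\xi'(r(u))\,du$. Differentiating along this path gives
$$F_n(1,h_0)=F_n(0,h(0))+\int_0^1\Big\{\frac{\xi(Q_n)-Q_n\xi'(r)}2+e_n\Big\}\,dt,\tag{7.1}$$
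where $Q_n$ and $e_n$ are evaluated at $(t,h(t))$. Define
$$\Lambda(r)=\psi(\xi'(r))+\frac{\xi(r)-r\xi'(r)}2 .$$
A convex function is the supremum of its tangents. The variational form of $\psi$ therefore gives $\max_{r\in[0,1]}\Lambda(r)=\Psi(\xi)$.

*Step 3. The lower bound.* Take $r$ constant. Convexity gives $\xi(Q_n)-Q_n\xi'(r)\ge\xi(r)-r\xi'(r)$. Average (7.1) over $h_0\in[0,\varepsilon]$. The contribution of $e_n$ vanishes as $n\to\infty$. Letting $\varepsilon\to0$ gives $F(1,0)\ge\Lambda(r)$.

*Step 4. The upper bound.* Solve $\dot h=-\xi'(Q_n(t,h))$ backward from $h(1)=h_0$, and take $r(t)=Q_n(t,h(t))$. Since $\xi''\ge0$ and $\partial_hQ_n\ge0$,
$$\frac{\partial h(t)}{\partial h_0}=\exp\int_t^1\xi''(Q_n)\,\partial_hQ_n\,du\ge1 .$$
A change of variables again shows that the contribution of $e_n$, averaged over $h_0\in[0,\varepsilon]$, tends to zero. The function $\psi$ is convex and Lipschitz. By Jensen's inequality, the remaining terms in (7.1) are at most
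$$\int_0^1\Lambda(r(t))\,dt+\varepsilon+o(1)\le\Psi(\xi)+\varepsilon+o(1).$$
Thus $F(1,0)=\Psi(\xi)$ for every subsequential limit $F$. ∎

## 8. The posterior law

We return to the graph, with $\xi$ as in (2.4), and prove Theorem 3.2. Write $g=g_{12}$ and $\hat\chi=\mathbb E[\chi(g)\mid A]$.

### 8.1 Derivatives of the entropy formula

Add to the graph a regular channel $(\chi^0,c_0)$ run up to time $s\ge0$. Let $\hat\chi^{\,s}$ be the posterior mean of $\chi(g)$ in this experiment. Let $q_s^-\le q_s^+$ be the extreme maximizers for $\xi+s\xi_{\chi^0,c_0}$. By uniqueness and compactness, both tend to $q_*$ as $s\to0$.

**Lemma 8.1.** *Let $0<c\le\infty$, and let $\chi\in L^2(\gamma)$ satisfy $\chi\ge-\sqrt c$. Then*
$$\limsup\mathbb E\varphi_c(\hat\chi^{\,s})\le\int\varphi_c(T_{q_s^+}\chi)\,d\gamma .\tag{8.1}$$
*For the added channel with $s>0$, and for the graph alone, respectively,*
$$\liminf\mathbb E\varphi_{c_0}\big(\widehat{\chi^0}{}^{\,s}\big)\ge\xi_{\chi^0,c_0}(q_s^-),\tag{8.2}$$
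$$\liminf\mathbb E\varphi_\alpha(\hat b)\ge\xi(q_*).\tag{8.3}$$

*Proof.* Suppose the function inside $\Psi$ is perturbed by $u\eta$, with $\eta$ continuous and nondecreasing. The right derivative at $u=0$ is half the value of $\eta$ at the largest maximizer. The left derivative is half its value at the smallest maximizer.

For a regular $(\chi,c)$, add that channel up to time $u$. The normalized divergence is convex in $u$. By (2.5), its derivative at zero is $\frac{n-1}{2n}\mathbb E\varphi_c(\hat\chi^{\,s})$. Bound this by a forward difference quotient and apply Proposition 4.3. This proves (8.1) for regular channels, and (C) extends it to the stated class. A backward difference quotient in $s$ proves (8.2).

For (8.3), differentiate the divergence with respect to the retention probability $t$. By the chain rule and Jensen's inequality, the derivative is at most
$$\binom n2\mathbb E\,\mathrm{kl}\big(\mathbb P(A_{12}=1\mid\mathcal F)\,\|\,p\big),$$
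where $\mathcal F$ contains all bits except $A_{12}$. Use Proposition 4.3 and (4.1), and let $t\uparrow1$. Conditioning also on $A_{12}$ only increases the expectation of $\varphi_\alpha$. ∎

Taking $c=\infty$ and $s=0$ in (8.1) proves Theorem 3.2(i).

**Lemma 8.2.** *We have $\mathbb E\hat b^2\to\sum_kb_k^2q_*^{2k}$.*

*Proof.* The upper bound follows from (8.1). We may assume $b\ne0$, so that $\alpha>0$.

Fix $\varepsilon>0$. Choose $(\chi^0,c_0)$ close to $(b,\infty)$, and then choose $s>0$ small. By (8.2) and (C),
$$\liminf\mathbb E(\hat b^{\,s})^2\ge\sum_kb_k^2q_*^{2k}-\varepsilon .$$
By (8.1) with $(\chi,c)=(b,\alpha)$, together with (8.3),
$$\limsup\mathbb E\{\varphi_\alpha(\hat b^{\,s})-\varphi_\alpha(\hat b)\}\le\varepsilon .$$
We have $\hat b=\mathbb E[\hat b^{\,s}\mid A]$ and $\varphi_\alpha''(u)=(1+u/\sqrt\alpha)^{-1}$. Taylor's formula therefore gives
$$\limsup\mathbb E\,\frac{(\hat b^{\,s}-\hat b)^2}{1+(|\hat b^{\,s}|+|\hat b|)/\sqrt\alpha}\le2\varepsilon .$$
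The squares of conditional expectations of $b(g)$ are uniformly integrable. Hence $\limsup\|\hat b^{\,s}-\hat b\|_2\to0$ as $\varepsilon\to0$, which proves the lower bound. ∎

### 8.2 Two coupled spherical samples

Let $X'$ be a posterior sample given $A$, and put $g'=g(x_1',x_2')$. Then $\mathbb E\hat\chi^2=\mathbb E\chi(g)\chi(g')$. The next lemma uses only two facts: $X$ and $X'$ both have law $\sigma^{\otimes n}$, and their joint law is invariant under relabeling.

**Lemma 8.3.** *For every subsequential weak limit $(G,G')$ of $(g,g')$, there is a probability measure $\nu$ on $[-1,1]$ such that*
$$\mathbb EH_k(G)H_l(G')=\delta_{kl}\int\rho^k\,\nu(d\rho)\qquad(k,l\ge0).$$

*Proof.* *Step 1. Reduction to independent couplings.* Apply Lemma A.2 to the pairs $(x_i,x_i')$, with no other data. The weak limit of $(g,g')$ is unchanged if $(x_1,x_1')$ and $(x_2,x_2')$ are made independent given the resulting variable $V$.

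Since the $x_i$ are independent, exchangeability gives $I(x_1;V)\le I(X;V)/n=o(d)$. By the transportation inequality in Appendix A.1, we can couple $x_1$ to a vector $w_1$ such that
$$w_1\sim\sigma\ \text{ given }V,\qquad \mathbb E|x_1-w_1|^2=o(d).$$
Do the same for $x_1'$, $x_2$ and $x_2'$, keeping the two vertices conditionally independent.

Suppose vertex $2$ is outside the subset revealed by $V$. Exchangeability then gives
$$\mathbb E[x_2x_2^{\mathsf T}\mid V]\preceq\frac2n\,\mathbb E[X^{\mathsf T}X\mid V].$$
The right side has bounded expected operator norm, by (A.2). Write
$$\langle x_1,x_2\rangle-\langle w_1,w_2\rangle=\langle x_1-w_1,x_2\rangle+\langle w_1,x_2-w_2\rangle .$$
Conditional independence and Cauchy–Schwarz show that both terms are $o(\sqrt d)$ in probability. The same holds for the primed vectors. Thus $(g(w_1,w_2),g(w_1',w_2'))$ also converges to $(G,G')$. Its marginals are exactly the law of $g$, so its moments converge as well.

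*Step 2. Orthogonality of distinct degrees.* Let $Y_k$ be the vector formed by an orthonormal basis of the harmonics of degree $k$. Put $M_i=\mathbb E[Y_k(w_i)Y_l(w_i')^{\mathsf T}\mid V]$. Each $M_i$ is an $N_k\times N_l$ matrix of operator norm at most one. The addition formula gives
$$\big|\mathbb E[P_k(w_1,w_2)P_l(w_1',w_2')\mid V]\big|=\frac{|\operatorname{tr}M_1M_2^{\mathsf T}|}{\sqrt{N_kN_l}}\le\frac{\min(N_k,N_l)}{\sqrt{N_kN_l}} .$$
This tends to zero for $k\ne l$. Hence $\mathbb E[H_k(G')\mid G]=\rho_kH_k(G)$ for some numbers $|\rho_k|\le1$.

*Step 3. The moment representation.* We recall the argument behind the Sarmanov–Bratoeva theorem [31]. For almost every $u$, each moment $\mathbb E[(G')^k\mid G=u]$ equals a polynomial in $u$ of degree at most $k$, in which $u^k$ has coefficient $\rho_k$. As $u\to\infty$ through such values, the conditional moments of $G'/u$ converge to the $\rho_k$. They are therefore the moments of a probability measure. It is supported on $[-1,1]$ because $|\rho_k|\le1$. ∎

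### 8.3 Completion of the proof

*Proof of Theorem 3.2(ii) and (iii).* If $q_*=0$, part (i) gives all the conclusions. Assume $q_*>0$, so that $b\ne0$.

*Step 1. Second moments.* Take a subsequential limit in Lemma 8.3. Approximation by bounded continuous functions gives, for every $\chi\in L^2(\gamma)$,
$$\mathbb E\hat\chi^2\to\sum_k\chi_k^2\int\rho^k\,d\nu .$$
Part (i), applied to each $H_k$, shows that $\nu$ is supported on $[-q_*^2,q_*^2]$. Lemma 8.2 then forces $\rho^k=q_*^{2k}$, $\nu$-almost surely, for every $k$ with $b_k\ne0$.

Thus $|\rho|=q_*^2$ almost surely. If some odd coefficient of $b$ is nonzero, then $\rho=q_*^2$. This proves the variance limits.

*Step 2. All moments.* Let $\chi\in C_c^\infty$, and assume it is even if $b$ is even. For $a>\|\chi\|_\infty$, add the regular channel $(\chi/\sqrt a,a)$ up to time $s$. By (8.1) with $c=\infty$ and Step 1,
$$\lim_{s\to0}\limsup_n\mathbb E(\hat\chi^{\,s}-\hat\chi)^2=0 .$$
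Combining this with (8.1) and (8.2) for the added channel gives
$$\mathbb E\varphi_a(\hat\chi/\sqrt a)\to\int\varphi_a(T_{q_*}\chi/\sqrt a)\,d\gamma .$$
Now
$$\varphi_a(u/\sqrt a)=\sum_{m\ge2}\frac{(-u)^m}{m(m-1)a^{m-1}} .$$
The convergence holds for every large $a$. Comparing power series in $1/a$ shows that every subsequential limit law of $\hat\chi$ has the same moments as $T_{q_*}\chi(G)$. The first moments agree by the tower property. Hence $\hat\chi$ converges in distribution to $T_{q_*}\chi(G)$.

This limit is the integral of $\chi$ against $\mathrm N(q_*G,1-q_*^2)$. The posterior laws are tight, because their mean is the law of $g$. Convergence for all the test functions above therefore gives convergence of the random measures. ∎

## 9. Discussion

On the scale (2.2), a soft spherical kernel affects the limiting entropy and the overlap only through $\xi$. The first harmonic controls the behavior of $\xi$ at zero, and hence the local stability of the uninformative solution. The threshold $\Theta=1$ depends on the whole function. Higher harmonics can produce a discontinuous transition while the first harmonic is subcritical or absent.

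Three questions are not settled here. First, (2.2) excludes kernels whose information comes from the far tail of $g$, such as the sparse hard threshold. The limit of $n/d$ times the edge information remains a natural candidate for $\xi$ in that setting, but our reduction uses the $L^2$ bound. Second, the probe sketch needs $d\ll r\ll n$, so the argument does not reach $d\asymp n$. Third, the results are information-theoretic. We do not know an efficient estimator that attains the threshold when the transition is discontinuous.

## Appendix A. Spherical and probabilistic preliminaries

### A.1 Standard facts

For $d\ge3$, the density of $g_{12}$ is at most an absolute constant times the Gaussian density, and it converges to that density pointwise. Also $P_k\to H_k$ coefficientwise. Hence, for $\chi\in L^2(\gamma)$, the squares $\chi(g_{12})^2$ are uniformly integrable. The coefficients of $\chi$ in the basis $(P_k)$ converge in $\ell^2$ to $(\chi_k)$.

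Laplace's integral states that $Z_{k,d}(R)=\mathbb E(R+\mathrm i\sqrt{1-R^2}\,U)^k$, where $U$ is one coordinate of a uniform point on the unit sphere of $\mathbb R^{d-1}$. It follows that $Z_{k,d}(R)\to R^k$ uniformly on $[-1,1]$, and that
$$\limsup_{d\to\infty}\,\sup_{k>k_0}\,\sup_{|R|\le r}|Z_{k,d}(R)|\le r^{k_0}.\tag{A.1}$$

Since $d/n\to0$, the bound for matrices with isotropic sub-Gaussian rows [32] gives
$$\mathbb P(\|X\|_{\rm op}>3\sqrt n)\le e^{-n/C},\qquad\mathbb E\|X\|_{\rm op}^2\le Cn .\tag{A.2}$$

Under $\sigma^{\otimes n}$ or a standard Gaussian law, an $L$-Lipschitz function $\mathcal G$ satisfies $\log\mathbb Ee^{\theta(\mathcal G-\mathbb E\mathcal G)}\le C\theta^2L^2$. Moreover, $W_2^2(\mu,\sigma)\le C\,\mathrm{KL}(\mu\|\sigma)$. Both follow from the logarithmic Sobolev inequality, with absolute constants [17].

Finally, let $\mathcal G$ be a function of independent Poisson variables with total mean $M$. Suppose it changes by at most $L$ when one variable increases by one. Then $\log\mathbb Ee^{\theta(\mathcal G-\mathbb E\mathcal G)}\le C_L\theta^2M$ for $|\theta|\le1$ [4].

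### A.2 Uniform averages

**Lemma A.1.** *Let $(w_s^1,\dots,w_s^k)$, $s\le r$, be independent and identically distributed tuples in $\mathbb R^d$, with $\mathbb E|w_s^a|^2\le2d$. Let $\Phi:\mathbb R^k\to\mathbb R$ be bounded and Lipschitz. Put $\Phi_s(\mathbf x)=\Phi(g(x^1,w_s^1),\dots,g(x^k,w_s^k))$. Then*
$$\mathbb E\sup_{\mathbf x\in\mathbb S^k}\Big|\frac1r\sum_s\Phi_s(\mathbf x)-\mathbb E\Phi_1(\mathbf x)\Big|\le C_\Phi\sqrt{d/r}.$$

*Proof.* Symmetrize with Gaussian multipliers and condition on the tuples. Let $\zeta_{sa}$ be independent standard normal variables. The Sudakov–Fernique inequality bounds the left side by
$$\frac C{\sqrt r}+\frac Cr\,\mathbb E\sup_{\mathbf x}\sum_{s,a}\zeta_{sa}\,g(x^a,w_s^a)=\frac C{\sqrt r}+\frac Cr\sum_a\mathbb E\Big|\sum_s\zeta_{sa}w_s^a\Big| .$$
Each expectation in the last sum is at most $\sqrt{2rd}$. ∎

### A.3 Noisy pinning

**Lemma A.2.** *Let $m\in\{1,2\}$ and $\mathbf x_i=(x_i^1,\dots,x_i^m)\in\mathbb S^m$. Suppose the joint law of $(\mathbf x_i)_{i\le n}$ and some data $\mathcal F$ is invariant under relabeling of the vertices. There is $k\le\sqrt{nd}$ with the following property.*

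*Let $V$ consist of a uniformly random $k$-subset of vertices and the values $\mathbf x_i$ on that subset, observed with Gaussian noise of variance $d/n$ per coordinate. Then $V$ carries $o(nd)$ nats about $(\mathbf x_i)_{i\le n}$ given $\mathcal F$. For every bounded Lipschitz $\Phi$, the conditional expectation of*
$$\Phi\big(g(x_1^1,x_2^1),\dots,g(x_1^m,x_2^m)\big)$$
*given $(\mathcal F,V)$ differs by $o(1)$ in $L^1$ from its integral under the product of the conditional laws of $\mathbf x_1$ and $\mathbf x_2$.*

*Proof.* Let $\tilde{\mathbf x}_i$ be independently noised versions of all the $\mathbf x_i$. Each carries at most $\iota=\frac{md}2\log(1+n/d)$ nats about the positions. Put $r=\lfloor\sqrt{nd}\rfloor$. Exchangeability and the chain rule give
$$\sum_{k<r}I(\tilde{\mathbf x}_1;\tilde{\mathbf x}_2\mid\mathcal F,\tilde{\mathbf x}_3,\dots,\tilde{\mathbf x}_{k+2})=I(\tilde{\mathbf x}_1;\tilde{\mathbf x}_3,\dots,\tilde{\mathbf x}_{r+2}\mid\mathcal F)\le\iota .$$
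Some summand is at most $\iota/r=o(1)$. Choose the corresponding $k$, and note that $k\iota=o(nd)$.

The random subset avoids $\{1,2\}$ with probability $1-o(1)$. Pinsker's inequality then proves the assertion for the noisy vectors. Under either the joint law or the product law, the noise changes each normalized inner product by $O(\sqrt{d/n})$ in $L^2$. The Lipschitz bound removes it. ∎

### A.4 Independently rotated measures

**Lemma A.3.** *Let $\mu,\mu'$ be probability measures on $\mathbb S$ and let $q,q'\in[0,1]$, all depending on $n$. Suppose*
$$\iint(R-q)^2\,d\mu\,d\mu\to0,\qquad\iint(R-q')^2\,d\mu'\,d\mu'\to0 .$$
*If $O$ is a Haar orthogonal matrix and $(\chi,c)$ is a regular channel, then*
$$\mathbb E\varphi_c\big(\chi(\mu,O\mu')\big)-\xi_{\chi,c}\big(\sqrt{qq'}\big)\to0 .$$

*Proof.* The $k$th moment of $\chi(\mu,O\mu')$ is $\mathbb E\prod_{a\le k}\chi(g(x^a,Ow^a))$, where the $x^a\sim\mu$ and $w^a\sim\mu'$ are independent. Condition on these vectors and choose bases adapted to their spans. The variables $g(x^a,Ow^a)$ become bounded linear combinations of the entries of a $k\times k$ corner of $\sqrt d\,O$.

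That corner converges to a matrix of independent standard normals. So the variables are asymptotically jointly Gaussian, with covariances $R(x^a,x^{a'})R(w^a,w^{a'})$. These equal one for $a=a'$ and $qq'+o(1)$ in probability otherwise. The moments of $\chi(\mu,O\mu')$ thus agree asymptotically with those of $T_{\sqrt{qq'}}\chi(G)$. Polynomial approximation of $\varphi_c$ finishes the proof. ∎
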